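# The exact condition for power-law memory in linear stochastic Volterra equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Appleby and Krol showed that the stationary solution of a critical linear stochastic Volterra equation has an autocovariance that is regularly varying of index $2\alpha-1$. They assumed that the kernel is positive and that its tail is log-convex and regularly varying of index $-\alpha$, with $0<\alpha<1/2$. We replace log-convexity by an explicit necessary and sufficient condition, in continuous and in discrete time. The condition holds automatically exactly when $\alpha>1/3$. For every $\alpha$ it is strictly weaker than the strong renewal theorem for the resolvent, on which earlier proofs rest. It remains sufficient for stable signed kernels. As an application, we disprove a conjecture of Igelbrink and Wakolbinger for $\alpha>1/3$ and prove a Baire-category form of it for $\alpha\le1/3$.

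## 1. Introduction

### 1.1 Setting

Time is $\mathsf T=\mathbb R$ or $\mathsf T=\mathbb Z$. Integrals over time use Lebesgue or counting measure, respectively.

In **continuous time**, $\nu$ is a finite real Borel measure on $(0,\infty)$, for example $\nu(ds)=k(s)\,ds$. With $a=-\nu((0,\infty))$, the equation is
$$dX(t)=\Big(aX(t)+\int X(t-s)\,\nu(ds)\Big)dt+\sigma\,dB(t).$$
Its resolvent $r$ vanishes on $(-\infty,0)$, has $r(0)=1$, and solves $r'=ar+\nu*r$ on $(0,\infty)$.

In **discrete time**, $\nu$ is a finite real measure on $\{1,2,\dots\}$ with total mass one. The equation is
$$X_n=\sum_{j\ge1}\nu(\{j\})X_{n-j}+\xi_n,$$
with centred i.i.d. noise of variance $\sigma^2$. Its resolvent vanishes for $n<0$, has $r(0)=1$, and solves $r=\nu*r$ for $n\ge1$. The difference equation of [AK] is the case $\nu(\{1\})=1+a$, $\nu(\{j+1\})=k_j$.

If $r\in L^2$, the moving average of the noise with kernel $r$ is a stationary solution (cf. [AK, Theorems 2.2, 2.3]). Its autocovariance is $\sigma^2c$, where
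$$c(t)=\int_{\mathsf T}r(s)\,r(s+t)\,ds .$$

Throughout we assume:

**(H1)** $\lambda(t):=\nu((t,\infty))\sim t^{-\alpha}L(t)$, with $L$ slowly varying and $0<\alpha\le1/2$.

In discrete time we also assume that the support of $\nu$ has greatest common divisor 1.

Fix a continuous nondecreasing function $A:[0,\infty)\to[1,\infty)$ with $A\sim1/\lambda$, and put $h(t)=A(t)^2/t$. For $\alpha<1/2$ we study the power law
$$c(t)\sim K_\alpha h(t)\sim K_\alpha\frac{t^{2\alpha-1}}{L(t)^2},\qquad K_\alpha=\frac{\Gamma(1-2\alpha)\Gamma(\alpha)}{\Gamma(1-\alpha)}\cdot\frac{\sin^2\pi\alpha}{\pi^2}.\tag{PL}$$

### 1.2 Previous results

Appleby and Krol [AK, Theorems 3.4, 4.2] proved (PL) for positive kernels with log-convex $\lambda$. They deduced it from the strong renewal theorem
$$r(t)\sim\frac{\sin\pi\alpha}{\pi}\,\frac{A(t)}t .\tag{SRT}$$
Under log-convexity they also treated $\alpha=1/2$.

For $\alpha<1/2$, (SRT) does not follow from (H1). Caravenna and Doney [CD, Theorem 1.4] solved this problem, which goes back to Garsia and Lamperti [GL]. For $\nu\ge0$ in discrete time, (SRT) holds if and only if
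$$\lim_{\varepsilon\downarrow0}\limsup_{t\to\infty}\frac t{A(t)}\sum_{1\le y\le\varepsilon t}\nu(\{t-y\})\frac{A(y)^2}{y}=0 .$$
They also give versions for non-arithmetic walks and Lévy processes.

For $\nu\ge0$ in discrete time, $c(n)/c(0)$ is the probability that the ancestral lines of $0$ and $n$ coalesce in the urn of Hammond and Sheffield; see [IW, (4.3)]. Hammond and Sheffield [HS, Lemma 3.1] proved an averaged form of (PL) under (H1). Igelbrink and Wakolbinger [IW, Proposition 2.1] proved (PL) under (SRT). Combined with [CD], this is the most general pointwise result for these kernels that I know of. They conjectured [IW, Remark 2.2(b)] that laws which satisfy (H1) and violate (SRT) "generically" also violate (PL).

### 1.3 New results

Define
$$I_\varepsilon(t)=\int_1^{\varepsilon t}|\nu|([t-y,t+y])\,\frac{A(y)^3}{y^2}\,dy,\qquad \Lambda=\lim_{\varepsilon\downarrow0}\ \limsup_{t\to\infty}\frac{I_\varepsilon(t)}{h(t)}\in[0,\infty],$$
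and put $W(t)=\int_1^tA(y)^3y^{-2}\,dy$. Here $t\in\mathsf T$, and $dy$ is Lebesgue measure. Whether $\Lambda$ is zero or finite does not depend on the choice of $A$.

**Theorem 1.** Let $\nu\ge0$ satisfy (H1) with $0<\alpha<1/2$.

1. (PL) holds if and only if $\Lambda=0$. Also, $c=O(h)$ if and only if $\Lambda<\infty$.
2. If $\alpha>1/3$, then (PL) holds with no further assumption.
3. For every $\alpha$, we have $\liminf_{t\to\infty}c(t)/h(t)=K_\alpha$ and $T^{-1}\int_1^T|c(t)/h(t)-K_\alpha|\,dt\to0$.

To treat signed kernels, put
$$\Phi(z)=\mathfrak d z+\int(1-e^{-zs})\,\nu(ds),\qquad \operatorname{Re}z\ge0 .$$
Here $\mathfrak d=1$ in continuous time and $\mathfrak d=0$ in discrete time. The frequency domain is $\Theta=\mathbb R$ or $\Theta=[-\pi,\pi]$, respectively; the latter is regarded as a circle. We assume:

**(H2)** $|\nu|((t,\infty))=O(1/A(t))$.

**(H3)** $\Phi(z)\ne0$ whenever $z\neq0$, $\operatorname{Re}z\ge0$ and $\operatorname{Im}z\in\Theta$.

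Both hold automatically if $\nu\ge0$. Indeed, $\operatorname{Re}\Phi(z)=0$ then forces $z=i\theta$ with $e^{i\theta s}=1$ for $\nu$-almost every $s$. In continuous time this gives $\Phi(z)=z$. In discrete time it gives $\theta=0$.

**Theorem 2.** Let the real measure $\nu$ satisfy (H1)–(H3).

1. Let $\alpha<1/2$. Then $r\in L^2$ and $c=O(W/A)$. If $\Lambda<\infty$, then $c=O(h)$. If $\Lambda=0$, then (PL) holds.
2. Let $\alpha<1/2$. Then $\Lambda=0$ if, for some $\kappa>1-3\alpha$ and all large $t$,
$$|\nu|([t-y,t+y])\le C\lambda(t)(y/t)^\kappa\qquad(1\le y\le t/2).\tag{1}$$
In particular, $\Lambda=0$ whenever $\alpha>1/3$.
3. Let $\alpha=1/2$. Then $r\in L^2$ if and only if $\int_1^\infty A(s)^2s^{-2}\,ds<\infty$, and in that case
$$c(t)\sim\frac1{\pi^2}\int_t^\infty\frac{ds}{s^2\lambda(s)^2}.$$

For comparison, the analogue of (1) for (SRT) has critical exponent $1-2\alpha$ [CD, Proposition 1.7].

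**Theorem 3.** Fix $\alpha\in(0,1/2)$ and $L$. In both time settings there are strictly positive kernels satisfying (H1), with a continuous density in continuous time, of each of the following kinds.

1. (PL) holds, but $\limsup_{t\to\infty}t\,r(t)/A(t)=\infty$, so that (SRT) fails.
2. If $\alpha\le1/3$ and a positive function $\omega(t)\to0$ is prescribed, then
$$\limsup_{t\to\infty}\frac{c(t)}{\omega(t)W(t)/A(t)}=\infty .$$
For a suitable $\omega$ this gives $\limsup c/h=\infty$.

Thus the threshold $1/3$ and the bound $c=O(W/A)$ are sharp. For $\alpha<1/3$ the function $W$ is bounded, so the worst-case decay exponent of $c$ is $\alpha$ rather than $1-2\alpha$.

The conjecture in [IW] does not define "generically". For $\alpha>1/3$ no definition is needed. For $\alpha\le1/3$ we use Baire category. Let $\mathcal M$ be the set of probability laws on $\{1,2,\dots\}$ with $A(n)\lambda(n)\to1$. Give it the complete metric $\sup_{n\ge0}A(n)|\lambda(n)-\tilde\lambda(n)|$.

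**Corollary 4.** If $1/3<\alpha<1/2$, every aperiodic law in $\mathcal M$ satisfies (PL), including all those that violate (SRT). If $\alpha\le1/3$, the aperiodic laws that violate both (SRT) and (PL) form a residual subset of $\mathcal M$.

### 1.4 Method and credit

We estimate $c$ from its spectral density, without any pointwise upper bound on $r$. We shift the frequency by half a period, as in [GL], and then decompose into dyadic frequency bands. On each band we use a uniform weighted Wiener lemma, proved by Newman's method [N].

Necessity comes from the contribution of one large jump, as in [CD]. The exponent $1/3$ also appears in Doney's weighted one-sided renewal theorem [D, Section 5], which with linear weights concerns $r*r$. The covariance is a two-sided convolution and is not covered by that theorem.

**Notation.** Constants in $\lesssim$ may depend on $\nu$, $A$, fixed exponents and a fixed cutoff function. They never depend on $t,y,\delta,\varepsilon$, or on the parameter $Q$ of Section 5. We write $D=\{1,2,4,\dots\}$ and $\hat\mu(\theta)=\int e^{-i\theta s}\mu(ds)$, and $\|\mu\|$ is total variation. We use Karamata's theorems [BGT, §§1.5, 1.7] and Potter's bounds: for each $\zeta>0$,
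$$(z/y)^{\alpha-\zeta}\lesssim A(z)/A(y)\lesssim(z/y)^{\alpha+\zeta}\qquad(1\le y\le z).$$

The dyadic version of $I_\varepsilon$ is
$$J_\varepsilon(t)=\sum_{y\in D,\ y\le\varepsilon t}\frac{A(y)^3}{y}\,|\nu|([t-y,t+y]).$$
Since $|\nu|([t-y,t+y])$ is nondecreasing in $y$, for $\varepsilon t\ge1$ we have
$$I_\varepsilon\lesssim J_{2\varepsilon},\qquad J_\varepsilon\lesssim I_{2\varepsilon}.\tag{2}$$

## 2. The spectral density

In Sections 2–4 we assume (H1)–(H3). Put
$$\psi(\theta)=\Phi(i\theta),\qquad f=|\psi|^{-2},\qquad \Psi_t(u)=A(t)\psi(u/t),$$
$$\Psi_\infty(u)=\Gamma(1-\alpha)(iu)^\alpha,\qquad F(u)=|\Psi_\infty(u)|^{-2}=\Gamma(1-\alpha)^{-2}|u|^{-2\alpha}.$$

**Lemma 5.**

(a) For $y\ge1$, we have $\ y^{-1}+\int\min(s/y,1)\,|\nu|(ds)\lesssim1/A(y)$.

(b) As $y\to\infty$, $A(y)\Phi(z/y)\to\Gamma(1-\alpha)z^\alpha$ uniformly on bounded subsets of $\{\operatorname{Re}z\ge0\}$. In particular, $\Psi_t\to\Psi_\infty$ pointwise.

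(c) There is $b>0$ such that
$$A(y)|\psi(\theta)|\ge2b(1+|\theta|)\qquad(y\ge1,\ \theta\in\Theta,\ |\theta|\ge1/(2y)).\tag{3}$$
Moreover, for each $\zeta\in(0,\alpha)$,
$$|\Psi_t(u)|\gtrsim\min(|u|^{\alpha+\zeta},|u|^{\alpha-\zeta})\qquad(t\ge1,\ u\in t\Theta).\tag{4}$$

(d) We have $r\in L^2$ if and only if $\int_1^\infty A(s)^2s^{-2}ds<\infty$. In that case $\hat r=1/\psi$ and
$$c(t)=\frac1{2\pi}\int_\Theta e^{it\theta}f(\theta)\,d\theta .\tag{5}$$

*Proof.* (a) The integral equals $y^{-1}\int_0^y|\nu|((s,\infty))\,ds$. Apply (H2) and Karamata's theorem, and note that $A(y)\lesssim y$.

(b) For $R\ge1$, Fubini's theorem gives
$$\int\big(1-e^{-z\min(s/y,R)}\big)\nu(ds)=z\int_0^Re^{-zx}\lambda(yx)\,dx .$$
The left side differs from $\int(1-e^{-zs/y})\nu(ds)$ by at most $2|\nu|((Ry,\infty))\lesssim1/A(Ry)$. The same computation for the measure $\alpha s^{-1-\alpha}ds$ gives
$$\Big|\Gamma(1-\alpha)z^\alpha-z\int_0^Re^{-zx}x^{-\alpha}dx\Big|\le2R^{-\alpha}.$$
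By Potter's bounds, $A(y)\lambda(yx)\to x^{-\alpha}$ in $L^1(0,R)$. Also $A(y)/y\to0$. Let $y\to\infty$ and then $R\to\infty$.

(c) Let $\operatorname{Re}z\ge0$ and $\operatorname{Im}z\in\Theta$. For large $|z|$, we have $\Phi(z)=z+O(1)$ in continuous time and $\Phi(z)\to1$ in discrete time. For small $|z|$, apply (b) with $y=1/|z|$. In between, use (H3) and compactness. This gives
$$|\Phi(z)|\gtrsim1/A(1/|z|)\quad(0<|z|\le1),\qquad|\Phi(z)|\gtrsim|z|^{\mathfrak d}\quad(|z|\ge1).\tag{6}$$
Both (3) and (4) follow from (6) and Potter's bounds.

(d) The Laplace transform of $r$ is $1/\Phi(z)$ for large $\operatorname{Re}z$. By (6), uniformly in $x>0$, the function $1/|\Phi(x+i\theta)|$ is $\lesssim A(1/|\theta|)$ for $|\theta|\le1$ and $\lesssim|\theta|^{-\mathfrak d}$ for $|\theta|\ge1$.

If $\int_1^\infty A(s)^2s^{-2}ds<\infty$, this majorant is in $L^2(\Theta)$. So $1/\Phi$ belongs to the Hardy space $H^2$ of the half-plane, or of the disc in the variable $e^{-z}$. The Paley–Wiener theorem gives $r\in L^2$ and $\hat r=1/\psi$, and Plancherel's theorem gives (5).

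Conversely, if $r\in L^2$, then Plancherel's theorem and Fatou's lemma give $1/\psi\in L^2(\Theta)$. By (b), $|\psi(\theta)|\sim\Gamma(1-\alpha)/A(1/|\theta|)$ as $\theta\to0$. Hence the integral converges. ∎

## 3. A Wiener lemma that is uniform in the scale

Fix a smooth even function $\phi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. On $\Theta$ define
$$\chi_1=1-\phi,\qquad\chi_y(\theta)=\phi(y\theta/2)-\phi(y\theta)\quad(y\in D,\ y\ge2).$$
Then $|\theta|\ge1/y$ on $\operatorname{supp}\chi_y$, and
$$\int_{\operatorname{supp}\chi_y}(1+|\theta|)^{-3}d\theta\lesssim\frac1y,\qquad\phi(Y\theta)+\sum_{y\in D,\,y\le Y}\chi_y(\theta)=1\quad(Y\in D).\tag{7}$$

For $\gamma\in[0,1]$ consider the condition
$$A(y)\,|\nu|([s,s+y])\lesssim(y/s)^\gamma\qquad(1\le y\le s).\tag{S$_\gamma$}$$
By (H2), condition (S$_0$) always holds.

**Lemma 6.** Assume (S$_\gamma$). Let $y\in D$ and $0\le\tau\le1/(2y)$, and write $\psi^+(\theta)=\psi(\theta+\tau)$. Let $P$ be a product of three factors, each of which is one of $\psi,\overline\psi,\psi^+,\overline{\psi^+}$. Then, uniformly in $y$, $\tau$ and $x\in\mathsf T$,
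$$\Big|\int_\Theta e^{ix\theta}\frac{\chi_y(\theta)}{P(\theta)}\,d\theta\Big|\lesssim\frac{A(y)^3}{y}\Big(1+\frac{|x|}y\Big)^{-\gamma}.$$

*Proof.* **Step 1: a smooth part and a small part.** By (H2) and Potter's bounds, we can choose $R\ge1$, independent of $y$, so that the measure
$$\mu=b^{-1}A(y)\,\nu|_{(Ry,\infty)}$$
has $\|\mu\|\le1/4$. Write $b^{-1}A(y)\psi=p-\hat\mu$, where
$$p(\theta)=\frac{A(y)}b\Big(i\mathfrak d\theta+\nu((0,\infty))-\int_{(0,Ry]}e^{-i\theta s}\nu(ds)\Big).$$
By (3), $|p(\theta)|\ge1+|\theta|$ for $|\theta|\ge1/(2y)$. By Lemma 5(a), $|p'|\lesssim y$ and $|p''|\lesssim y^2$.

The $j$th factor of $P$ is therefore $bA(y)^{-1}(p_j-\hat\mu_j)$. Here $p_j$ is $p$, possibly translated by $\tau$ and conjugated. The complex measure $\mu_j$ satisfies $|\mu_j|\le\rho$, where $\rho$ is the sum of $|\mu|$ and its reflection in the origin. Thus $\|\rho\|\le1/2$. On $\operatorname{supp}\chi_y$ we have $|p_j|\ge1$ and $|p_j|\gtrsim1+|\theta|$.

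**Step 2: expansion.** Expanding three geometric series gives, with convergence in $L^1(\Theta)$,
$$\frac{\chi_y}P=\frac{A(y)^3}{b^3}\sum_{n_1,n_2,n_3\ge0}H_{\mathbf n}\,\hat\mu_1^{n_1}\hat\mu_2^{n_2}\hat\mu_3^{n_3},\qquad H_{\mathbf n}=\chi_y\prod_{j=1}^3p_j^{-n_j-1}.$$
Let $n=n_1+n_2+n_3$. For $l=0,1,2$,
$$|H_{\mathbf n}^{(l)}(\theta)|\lesssim(n+1)^ly^l(1+|\theta|)^{-3}\mathbf 1_{\operatorname{supp}\chi_y}(\theta).$$
By (7) and two integrations by parts,
$$\Big|\int_\Theta e^{ix\theta}H_{\mathbf n}\,d\theta\Big|\lesssim\frac{(n+1)^2}{y}\,\ell(x),\qquad\ell(x):=(1+|x|/y)^{-2}.$$
There are at most $(n+1)^2$ triples with sum $n$. Hence the integral in the lemma is bounded by a constant times
$$\frac{A(y)^3}y\sum_{n\ge0}(n+1)^4\,(\ell*\rho^{*n})(x).\tag{8}$$

**Step 3: the weight.** The function $w(x)=(1+|x|/y)^\gamma$ is subadditive, and $w\ell\le1$. By (S$_\gamma$), the measure $w\rho$ gives mass $\lesssim1$ to every interval of length $y$. Therefore $\ell*(w\rho)\lesssim1$. For $n\ge1$, subadditivity gives
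$$w\cdot(\ell*\rho^{*n})\le(w\ell)*\rho^{*n}+n\,\ell*(w\rho)*\rho^{*(n-1)}\lesssim(n+1)2^{-n}.$$
The final bound also holds for $n=0$. Inserting it in (8) proves the lemma. ∎

## 4. Proof of Theorem 2

### 4.1 The decomposition

Assume $r\in L^2$ and (S$_\gamma$). Let $0<\delta\le1/(2\pi)$, and let $t\in\mathsf T$ with $t\ge1/\delta$. Put $\tau=\pi/t$, and let $Y$ be the largest element of $D$ with $Y\le\delta t$. Since $e^{it\tau}=-1$, formula (5) gives
$$c(t)=\frac1{4\pi}\int_\Theta e^{it\theta}\big(f(\theta)-f(\theta+\tau)\big)d\theta=M_\delta(t)+E_\delta(t).$$
Here $M_\delta$ is obtained by inserting the factor $\phi(Y\theta)$ in the integral, and $E_\delta$ by inserting $\sum_{y\in D,\,y\le Y}\chi_y$.

With $\Delta=\psi^+-\psi$, we have
$$f(\theta)-f(\theta+\tau)=\frac{\Delta}{\psi\,\overline\psi\,\psi^+}+\frac{\overline\Delta}{\overline\psi\,\psi^+\,\overline{\psi^+}} .\tag{9}$$
Moreover $\Delta=\hat\eta$, where $\eta$ is the measure $(1-e^{-i\tau s})\nu(ds)$ plus a point mass $i\mathfrak d\tau$ at $0$. By Lemma 5(a),
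$$\|\eta\|\lesssim1/A(t),\qquad|\eta|\le2|\nu|\ \text{ on }(0,\infty).\tag{10}$$

For $y\le Y$ we have $\tau\le1/(2y)$. By Fubini's theorem, we can apply Lemma 6 at $x=t-s$ to the first term of (9), and at $x=t+s$ to the second. Since $t+s\ge|t-s|$ for $s\ge0$, this gives
$$|E_\delta(t)|\lesssim\int g(t-s)\,|\eta|(ds),\qquad g(x)=\sum_{y\in D,\,y\le\delta t}\frac{A(y)^3}y\Big(1+\frac{|x|}y\Big)^{-\gamma}.\tag{11}$$
Taking $\gamma=0$, we obtain in all cases
$$|E_\delta(t)|\lesssim W(t)/A(t).\tag{12}$$

### 4.2 The main term for $\alpha<1/2$

By Lemma 5(d), $r\in L^2$. Substituting $\theta=u/t$ gives
$$\frac{M_\delta(t)}{h(t)}=\frac1{4\pi}\int e^{iu}\phi(Yu/t)\big(|\Psi_t(u)|^{-2}-|\Psi_t(u+\pi)|^{-2}\big)du .$$
The cutoff equals $1$ for $|u|\le1/\delta$ and vanishes for $|u|\ge4/\delta$. By Lemma 5(b) and (4), $|\Psi_t|^{-2}\to F$ in $L^1_{\rm loc}$. Also $F(u)-F(u+\pi)=O(|u|^{-1-2\alpha})$ for $|u|\ge2\pi$, and
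$$\frac1{4\pi}\int_{\mathbb R}e^{iu}\big(F(u)-F(u+\pi)\big)du=\frac1\pi\int_0^\infty F(u)\cos u\,du=\frac{\Gamma(1-2\alpha)\sin\pi\alpha}{\pi\,\Gamma(1-\alpha)^2}=K_\alpha .\tag{13}$$
The middle integral is improper, and the last equality uses the reflection formula. Consequently
$$\limsup_{t\to\infty}|M_\delta(t)/h(t)-K_\alpha|\lesssim\delta^{2\alpha}.\tag{14}$$
Since $h\lesssim W/A$ for $t\ge2$, (12) and (14) prove $c=O(W/A)$.

### 4.3 The error term when $\Lambda<\infty$

Fix $\gamma$ with $\max(0,1-3\alpha)<\gamma<1-2\alpha$.

We first verify (S$_\gamma$). By (2), there are $\varepsilon_0\in(0,1)$ and $t_0$ such that $J_{\varepsilon_0}(t)\lesssim h(t)$ for $t\ge t_0$. Let $1\le y\le s$.

If $s/y\le\max(t_0,2/\varepsilon_0)$, use (S$_0$). Otherwise take $t=\lceil s\rceil$ and $y'\in D\cap[y,2y)$. Then $y'\le\varepsilon_0t$ and $[s,s+y]\subset[t-y',t+y']$. The term of $J_{\varepsilon_0}(t)$ with index $y'$ gives
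$$A(y)|\nu|([s,s+y])\lesssim\frac{A(s)^2}{A(y)^2}\,\frac ys\lesssim(y/s)^\gamma,$$
because $\gamma<1-2\alpha$. So (11) holds with this $\gamma$.

Since $3\alpha+\gamma>1$, Potter's bounds give
$$\sum_{y\in D,\,y\le z}A(y)^3y^{\gamma-1}\lesssim A(z)^3z^{\gamma-1}\qquad(z\ge1).\tag{15}$$
Let $\delta\le\varepsilon\le1/(2\pi)$. We split the integral in (11) according to the size of $x=t-s$.

*The range $|x|\le\varepsilon t/2$.* Let $z$ be the least element of $D$ with $z\ge|x|$. Then $z\le\varepsilon t$. If $g(x)$ contains terms with $y<z$, then $|x|>z/2$, and by (15) these terms sum to $\lesssim A(z)^3/z$. Hence
$$g(x)\lesssim\sum_{y\in D,\ |x|\le y\le\varepsilon t}\frac{A(y)^3}{y}.$$
By (10), this range contributes $\lesssim J_\varepsilon(t)$.

*The range $|x|>\varepsilon t/2$.* By (15), $g(x)\lesssim(\varepsilon t)^{-\gamma}A(\delta t)^3(\delta t)^{\gamma-1}$. The contribution of this range is at most this bound times $\|\eta\|\lesssim1/A(t)$.

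Together with (14), these estimates give
$$\limsup_{t\to\infty}\Big|\frac{c(t)}{h(t)}-K_\alpha\Big|\lesssim\delta^{2\alpha}+\varepsilon^{-\gamma}\delta^{3\alpha+\gamma-1}+\limsup_{t\to\infty}\frac{J_\varepsilon(t)}{h(t)} .$$
Let $\delta\to0$ and then $\varepsilon\to0$. By (2), the left side is $\lesssim\Lambda$. This proves part 1.

### 4.4 Parts 2 and 3

Under (1), Karamata's theorem gives
$$\limsup_{t\to\infty}I_\varepsilon(t)/h(t)\lesssim\varepsilon^{3\alpha+\kappa-1}\qquad(\varepsilon\le1/2).$$
So $\Lambda=0$. If $\alpha>1/3$, we may take $\kappa=0$, and then (1) follows from (H2). This proves part 2.

Now let $\alpha=1/2$. The criterion for $r\in L^2$ is Lemma 5(d). Assume that it holds, and fix $\delta=1/(2\pi)$. Here $W/A\lesssim h$, so $E_\delta=O(h)$ by (12). Shifting the frequency back gives, for large $t$,
$$M_\delta(t)=\frac1{2\pi}\int e^{it\theta}\,\frac{\phi(Y\theta)+\phi(Y(\theta-\tau))}2\,f(\theta)\,d\theta .$$
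The averaged cutoff equals $1$ for $|\theta|\le1/t$ and vanishes for $|\theta|\ge9\pi/t$. By (4),
$$\Big|M_\delta(t)-\frac1\pi\int_0^{1/t}f\Big|\lesssim\int_0^{9\pi/t}t\theta f(\theta)\,d\theta\lesssim h(t).$$
By Lemma 5(b), $f(\theta)\sim A(1/\theta)^2/\pi$ as $\theta\downarrow0$. Hence
$$\frac1\pi\int_0^{1/t}f\sim\frac1{\pi^2}\int_t^\infty\frac{h(s)}s\,ds .$$
Since $h$ is slowly varying, $h(t)=o\big(\int_t^\infty h(s)s^{-1}ds\big)$ by [BGT, Proposition 1.5.9b]. This proves part 3. ∎

## 5. Proof of Theorem 1

Now $\nu\ge0$ and $\alpha<1/2$. Theorem 2 gives part 2 and the two "if" statements of part 1. For the rest we need a lower bound on $c$. Fix an integer $m>2/\alpha$.

### 5.1 Damped resolvents

For $q\ge0$, put $e_q(t)=e^{-(q+\|\nu\|)t}\mathbf 1_{t\ge0}$ in continuous time and $e_q=(1+q)^{-1}\mathbf 1_{\{0\}}$ in discrete time. Define
$$r_q=\sum_{n\ge0}e_q^{*(n+1)}*\nu^{*n}.\tag{16}$$
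This function is nonnegative and nonincreasing in $q$. In continuous time it is continuous on $[0,\infty)$. Its Laplace transform is $1/(q+\Phi)$. Thus $r_0=r$, and $\int r_q=1/q$ for $q>0$.

For $q'>q$, comparing Laplace transforms gives $r_q=r_{q'}+(q'-q)\,r_{q'}*r_q$. Iterating,
$$r_q=\sum_{j=1}^m(q'-q)^{j-1}r_{q'}^{*j}+(q'-q)^m\,r_{q'}^{*m}*r_q .\tag{17}$$
Since $\operatorname{Re}\psi\ge0$, we also have
$$|x+\Psi_t(u)|\ge\max(x,|\Psi_t(u)|)\qquad(x>0).\tag{18}$$

**Lemma 7.** There is $y_0\in D$ such that $r_q(s)\gtrsim A(s)/s$ for all $s\in\mathsf T$ with $s\ge y_0$ and all $0\le q\le1/A(s)$.

*Proof.* By monotonicity we may take $q=1/A(s)$. Keep only the term $j=m$ in (17), with $q'=2q$. Fourier inversion gives
$$\frac s{A(s)}r_q(s)\ge\frac s{A(s)}\,q^{m-1}r_{2q}^{*m}(s)=\frac1{2\pi}\int_{s\Theta}\frac{e^{iu}\,du}{(2+\Psi_s(u))^m}.$$
By (4) and (18), the modulus of the integrand is $\lesssim\min(1,|u|^{-m\alpha/2})$, which is integrable. So the right side converges to the same integral over $\mathbb R$ with $\Psi_\infty$ in place of $\Psi_s$.

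The function $e^{-\Psi_\infty}$ is the Fourier transform of a one-sided stable probability density $\wp$ on $(0,\infty)$. By Fubini's theorem and scaling, the limit equals
$$\int_0^\infty\frac{v^{m-1}e^{-2v}}{(m-1)!}\,v^{-1/\alpha}\wp(v^{-1/\alpha})\,dv>0.\qquad∎$$

### 5.2 Separating the main term

Fix $Q\ge1$. Put $q=Q/A(t)$ and $v=(qr_q)^{*m}*r$. Applying (17) to the pair $0<q$ gives $r\ge r_q+v$. All these functions are nonnegative, so
$$c(t)\ge\int v(s)v(s+t)\,ds+c_q(t),\qquad c_q(t):=\int r_q(s)r_q(s+t)\,ds .\tag{19}$$
By Plancherel's theorem,
$$\frac1{h(t)}\int v(s)v(s+t)\,ds=\frac1{2\pi}\int_{t\Theta}\frac{e^{iu}\,du}{|\Psi_t(u)|^2\,|1+\Psi_t(u)/Q|^{2m}} .$$
By (4), (18) and dominated convergence, as $t\to\infty$ this tends to
$$K(Q):=\frac1\pi\int_0^\infty\frac{F(u)\cos u}{|1+\Psi_\infty(u)/Q|^{2m}}\,du .$$

The factor multiplying $\cos u$ decreases in $u$ and is at most $F(u)$. By the second mean value theorem, the integral over $(U,\infty)$ has modulus at most $2F(U)$, uniformly in $Q$. Dominated convergence on $(0,U)$ and (13) now show that $K(Q)\to K_\alpha$ as $Q\to\infty$. In particular,
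$$\liminf_{t\to\infty}c(t)/h(t)\ge K_\alpha .\tag{20}$$

### 5.3 One large jump

Choose $\varepsilon=\varepsilon(Q)\in(0,1/4)$ with $(5\varepsilon)^\alpha<1/Q$. Then $q\le1/A(5\varepsilon t)$ for large $t$. We claim that
$$c_q(t)\gtrsim J_\varepsilon(t)\quad\text{for all large }t,\tag{21}$$
with a constant independent of $Q$.

Write $\nu=\nu_0+\nu_1$, where $\nu_1=\nu|_{(t/2,\infty)}$. Let $\tilde r$ be the series (16) with $\nu^{*n}$ replaced by $\nu_0^{*n}$ and with $e_q$ unchanged. Then $\tilde r=r_q$ on $[0,t/2]$. Since $\nu^{*n}\ge n\,\nu_0^{*(n-1)}*\nu_1$, we have $r_q\ge\tilde r*\tilde r*\nu_1$. Hence
$$c_q(t)\ge\iiint\tilde r(s_1)\,\tilde r(s_2)\,r_q(s_1+s_2+x-t)\,ds_1\,ds_2\,\nu_1(dx).$$

For $y\in D$ with $y_0\le y\le\varepsilon t$, consider the region
$$s_1,s_2\in[y,2y),\qquad|x-t|\le y .$$
These regions are disjoint. On each of them $s_1,s_2\le t/2$ and $x>t/2$, and all three arguments lie in $[y,5y]$. By Lemma 7, the integrand there is $\gtrsim(A(y)/y)^3$. So the region contributes
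$$\gtrsim\frac{A(y)^3}{y}\,\nu([t-y,t+y]).$$
The finitely many terms of $J_\varepsilon(t)$ with $y<y_0$ are bounded by a constant times the term with $y=y_0$. This proves (21).

Now (19), (21) and (2) give
$$\limsup_{t\to\infty}c(t)/h(t)\ge K(Q)+b'\Lambda,$$
where $b'>0$ does not depend on $Q$. Letting $Q\to\infty$ gives $\limsup c/h\ge K_\alpha+b'\Lambda$. This proves both "only if" statements of part 1.

### 5.4 Convergence in the mean

Let $P_T(\theta)=\int_{\mathsf T}e^{-|t|/T}e^{it\theta}dt$. This is the Poisson kernel of the half-plane or of the disc. In both cases $T^{-1}P_T(u/T)\to2/(1+u^2)$, and $0\le T^{-1}P_T(u/T)\lesssim1/(1+u^2)$ on $T\Theta$ for $T\ge1$. By (5), (4) and dominated convergence,
$$\frac1{A(T)^2}\int_{\mathsf T}e^{-|t|/T}c(t)\,dt\to\frac2\pi\int_0^\infty\frac{F(u)}{1+u^2}\,du=\frac1{\Gamma(1-\alpha)^2\cos\pi\alpha}=2\Gamma(2\alpha)K_\alpha .$$

The function $c$ is even and nonnegative. Karamata's Tauberian theorem therefore gives
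$$\int_1^Tc\sim\frac{K_\alpha A(T)^2}{2\alpha}\sim K_\alpha\int_1^Th .$$
By (20), $(K_\alpha h-c)^+=o(h)$. Hence
$$\int_1^T|c-K_\alpha h|=\int_1^T(c-K_\alpha h)+2\int_1^T(K_\alpha h-c)^+=o(Th(T)).$$
Potter's bounds give $h(t)\gtrsim h(T)$ for $1\le t\le T$, so convergence in the mean follows. Together with (20), it yields $\liminf c/h=K_\alpha$. ∎

## 6. Sharpness

Let $\alpha\le1/3$. Then $W$ is slowly varying, and
$$\omega_0(t):=\frac{A(t)h(t)}{W(t)}=\frac{A(t)^3/t}{W(t)}\longrightarrow0 .\tag{22}$$
For $\alpha<1/3$ this holds because $W$ has a finite positive limit. For $\alpha=1/3$ it is [BGT, Proposition 1.5.9a].

Apply (19), (21) and (2) with $Q=1$. Since $W(\varepsilon t/2)\sim W(t)$, every $\nu\ge0$ satisfying (H1) with $\alpha\le1/3$ obeys
$$c(t)\gtrsim\nu([t-1,t+1])\,W(t)\quad\text{for large }t.\tag{23}$$

**Proof of Theorem 3.** Put $k_0(s)=\alpha/((1+s)A(s))$. In continuous time, let $k_1$ be a continuous probability density supported in $[-1,-1/2]$. In discrete time, let $k_1=\mathbf 1_{\{0\}}$. Given numbers $m_n\ge0$ with $m_nA(2^n)\to0$, let $\nu$ have density
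$$k(s)=k_0(s)+\sum_{n\ge1}m_n\,k_1(s-2^n).$$
In discrete time, change finitely many values, keeping them positive, so that the total mass is one.

The tail of $k_0$ is asymptotic to $1/A$. By Potter's bounds, $\sum_{2^n\ge t}m_n=o(1/A(t))$. So (H1) holds with the prescribed $L$.

*Part 1.* Choose $\beta$ with $\max(\alpha,1-2\alpha)<\beta<1-\alpha$, and take $m_n=2^{-n\beta}$.

The density $k_0$ satisfies (1) with $\kappa=1$, so it contributes nothing to $\Lambda$. For $\varepsilon\le1/2$, the contribution of the added bumps to $I_\varepsilon(t)/h(t)$ is
$$\lesssim\frac{t^{-\beta}W(t)}{h(t)}=t^{-\beta+\max(\alpha,\,1-2\alpha)+o(1)}\longrightarrow0 .$$
Thus $\Lambda=0$, and (PL) holds.

On the other hand, (16) gives $r\ge e_0*e_0*\nu$. Hence $r(2^n)\gtrsim2^{-n\beta}$ for large $n$. Since $\beta<1-\alpha$, we get $2^nr(2^n)/A(2^n)\to\infty$.

*Part 2.* Take $m_n=\sqrt{\omega(2^n)}/A(2^n)$, and apply (23) at $t=2^n$. The choice $\omega=\omega_0$ gives $\limsup c/h=\infty$. ∎

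**Proof of Corollary 4.** The first statement is Theorem 1(2). Laws violating (SRT) exist by Theorem 3(1).

Let $\alpha\le1/3$. Each map $\nu\mapsto\nu(\{n\})$ is continuous on $\mathcal M$. So the sets
$$U_0=\{\nu:\nu(\{1\})>0\},\qquad U_N=\{\nu:\ \nu(\{n\})W(n)>Nh(n)\text{ for some }n\ge N\}\quad(N\ge1)$$
are open. The set $U_0$ is dense, since we can move a small mass from any atom to $1$.

To show that $U_N$ is dense, fix $\nu\in\mathcal M$ and $\varepsilon>0$. Move all the mass of $(n,(1+\varepsilon)n]$ to the point $n$. The new law lies in $\mathcal M$. The mass moved is asymptotic to $(1-(1+\varepsilon)^{-\alpha})/A(n)$, so by (22) the new law lies in $U_N$ for large $n$. Its distance from $\nu$ is at most $A((1+\varepsilon)n)$ times the mass moved. This product tends to $(1+\varepsilon)^\alpha-1<\varepsilon$.

Hence $\bigcap_{N\ge0}U_N$ is residual. Its members are aperiodic, and by (23) they satisfy $\limsup c/h=\infty$. So they violate (PL). Since (SRT) implies (PL) by [IW, Proposition 2.1], they violate (SRT) as well. ∎
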